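# A real-variable proof of the uniqueness of semi-wavefronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguerrea, Gomez and Trofimchuk proved two uniqueness theorems for semi-wavefronts of a nonlinear convolution equation. The theorems include the critical case and an asymptotic formula with exponential remainder. We prove both by one short argument, which uses only the basic theorems of Lebesgue integration and the binomial formula. No complex analysis, Fourier analysis or Tauberian theorem is needed. Several hypotheses turn out to be unnecessary, and the remainder estimate becomes pointwise.

## 1. Introduction

### 1.1 The theorem

As in [1], consider

$$\varphi(t)=\int_X d\mu(\tau)\int_{\mathbb R}K(s,\tau)\,g(\varphi(t-s),\tau)\,ds,\qquad t\in\mathbb R. \tag{1}$$

Here $(X,\mu)$ is a finite measure space and $K\ge0$ is integrable. The function $g:\mathbb R_+\times X\to\mathbb R_+$ is measurable, $g(0,\tau)=0$, and $\ell(\tau):=g'(0+,\tau)>0$ exists.

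A **front** is a bounded continuous solution $\varphi\ge0$ with $\varphi(-\infty)=0$ that does not vanish identically on any left half-line. Neither $g$ nor $\varphi$ is assumed monotone.

For a function $q\ge0$ on $X$, a function $F$ on $\mathbb R$, and **real** $x$, put

$$K_q(s)=\int_XK(s,\tau)q(\tau)\,d\mu(\tau),\qquad \widehat F(x)=\int_{\mathbb R}e^{-xs}F(s)\,ds .$$

Let $N=K_\ell$, let $\chi=1-\widehat N$ be the characteristic function, and set

$$\gamma_K=\sup\{x\ge0:\widehat N(x)<\infty\},\qquad \lambda=\inf\{x>0:\widehat N(x)\le1\},$$

with $\inf\emptyset=\infty$. We always assume the following, with $L$ and $C$ measurable.

**(L)** $|g(\xi,\tau)-g(\zeta,\tau)|\le L(\tau)|\xi-\zeta|$ for $\xi,\zeta\ge0$, and $M:=K_L$ satisfies $1<\widehat N(0)\le\widehat M(0)<\infty$.

**(H)** For some $\alpha,\sigma\in(0,1]$ we have $|g(\xi,\tau)-\ell(\tau)\xi|\le C(\tau)\xi^{1+\alpha}$ for $0<\xi<\sigma$, and $\widehat{K_C}$ is finite on $(0,\gamma_K)$.

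For functions of $t$, the notation $F=O(G)$ means $|F|\le\mathrm{const}\cdot G$ **on all of $\mathbb R$**.

**Theorem 1.** *Assume (L), (H) and one of the following conditions.*

**(A)** *$L=\ell$ and $\chi(\gamma_K-)\neq0$.*

**(B)** *There are $0<m<m'$ with $\widehat M(m)\le1$, $\widehat M(m')<\infty$ and $\widehat N(m')<1$. Also, for each $\tau$, the Lipschitz constant $L_\eta(\tau)$ of $g(\cdot,\tau)$ on $[0,\eta]$ tends to $\ell(\tau)$ as $\eta\downarrow0$.*

*Then (1) has at most one front up to translation. If a front exists, then $0<\lambda<\gamma_K$ and $\lambda$ is the least positive zero of $\chi$. Its multiplicity is $k+1$, where $k\in\{0,1\}$, and $k=0$ in case (B). After a translation,*

$$\varphi(t)=(a-t)^ke^{\lambda t}+e^{(\lambda+\delta)t}r(t),\qquad r=O(e^{-\delta|t|/2}), \tag{2}$$

*for some $a\in\mathbb R$, $\delta>0$ and continuous $r$. In particular, $r\in L^2(\mathbb R)$, and $\lambda$ is the right abscissa of convergence of $\widehat\varphi$.*

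### 1.2 Theorem 1 contains both main theorems of [1]

We use the numbering of the arXiv version of [1]. The conclusions of its Theorems 3 and 4 are those of Theorem 1, with $r\in L^2$ in place of the pointwise bound.

*Theorem 3 of [1]* assumes (L), (H) and (A). It also assumes an a priori pointwise decay condition on the front, called $(\mathrm{EC}_{\gamma_\phi})$.

*Theorem 4 of [1]* assumes (L) and, among other things, the following. Let $\lambda_{rK}$ be the second positive zero of $\chi$, counted with multiplicity, or $\gamma_K$ if there is none.

- $\widehat M$ is finite on $[0,\lambda_{rK})$, and $\widehat M(m)\le1$ for some $m\in(0,\lambda_{rK})$.
- With $C$ as in (H), one of the following holds for $\xi,\zeta\in(0,\sigma)$:
$$|g(\xi,\tau)-g(\zeta,\tau)-\ell(\tau)(\xi-\zeta)|\le C(\tau)|\xi-\zeta|^{1+\alpha},\qquad |g'(\xi,\tau)-\ell(\tau)|\le C(\tau)\xi^\alpha .$$

Take any $m'\in(m,\lambda_{rK})$. Since $\widehat N(m)\le\widehat M(m)\le1$, the point $m'$ lies strictly between the first zero of $\chi$ and $\lambda_{rK}$. The strictly concave function $\chi$ is positive there, so $\widehat N(m')<1$. Either inequality in the second item gives

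$$|g(\xi,\tau)-g(\zeta,\tau)-\ell(\tau)(\xi-\zeta)|\le C(\tau)\eta^\alpha|\xi-\zeta|\qquad(0\le\xi,\zeta\le\eta<\sigma).$$

This implies (H) and $L_\eta\to\ell$. Thus (B) holds.

### 1.3 Previous work and what is new

Diekmann and Kaper [7] treated non-critical fronts when $X$ is a point. Schumacher [10] treated non-critical fronts of integro-differential equations. Carr and Chmaj [5] handled the critical case for the nonlocal KPP equation with an even, compactly supported kernel, using Ikehara's Tauberian theorem.

The only proof I know of the general theorems is the one in [1]. It rests on two preliminary theorems, seven lemmas and three corollaries. It locates the complex zeros of $\chi$, and it shifts the contour in the Laplace inversion formula at five places.

Later arguments concern other or more special equations. Solar and Trofimchuk [11] give a simple approach for reaction–diffusion equations with bounded delay, which uses [1, Theorem 1] and residue asymptotics. The papers [6, 8] use theorems of Ikehara type. Sliding arguments such as [13] rely on comparison, and the short probabilistic method of [3] relies on a branching structure.

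The contribution of this paper is a self-contained real-variable proof, with the following simplifications.

- One weighted inequality gives both the decay of the front and the existence of the zero $\lambda$.
- One contraction gives the expansion, for simple and double zeros together.
- One application of Fatou's lemma gives uniqueness in every case. It also shows that the leading coefficient is nonzero.

The proof does not use the hypotheses $(\mathrm{EC}_{\gamma_\phi})$ and $(\mathrm{EC}^*)$ of [1], or the pointwise kernel bound in $(\mathrm{SB}^*)$. Section 4, which is not needed for Theorem 1, also proves uniqueness in the borderline case $\chi(\gamma_K-)=0$, under a condition that is automatic for finite $X$.

Several ideas are borrowed. Normalising two fronts by translation and estimating their difference is the plan of [7]. Random walks were used for wave uniqueness by Barbour [4]. Truncated exponential weights are a device of Agmon [2]. Integrated tails, and the splitting of a kernel into a bounded part and a small part, are standard in renewal theory (compare [12]). The sign argument in Lemma 2 is related to that of [1, Lemma 6]. Lemma 3 is classical, and its proof is Mineka's coupling (see [9]) written analytically.

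## 2. Three lemmas

We write $F^n$ for the $n$-th convolution power. For $F,G\ge0$ we have

$$F*e^{xt}=\widehat F(x)e^{xt},\qquad \widehat{F*G}=\widehat F\,\widehat G.$$

The function $\widehat F$ is convex and, by Fatou's lemma, lower semicontinuous. It is continuous on any closed interval at whose endpoints it is finite.

**Lemma 1 (iteration).** *Let $S\ge0$ satisfy $\widehat S(x)<1$ and $\widehat S(y)<1$. If $0\le v=O(e^{xt}+e^{yt})$ and $v\le S*v+O(e^{yt})$, then $v=O(e^{yt})$.*

*Proof.* Iterating $v\le S*v+ce^{yt}$ gives

$$v\le S^n*v+\frac{c\,e^{yt}}{1-\widehat S(y)}.$$

The first term is at most a fixed multiple of $\widehat S(x)^ne^{xt}+\widehat S(y)^ne^{yt}$, which tends to $0$ as $n\to\infty$. ∎

**Lemma 2 (vanishing).** *Let $M$ be as in (L), and let $b>0$ satisfy $\widehat M(b)<\infty$. Let $v$ be continuous, with $0\le v\le M*v$ and $\widehat v<\infty$ on $(0,b)$. If*

$$\liminf_{x\uparrow b}\,(\widehat M(x)-1)\,\widehat v(x)\le0,$$

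*then $v=0$.*

*Proof.* The function $F=M*v-v$ is nonnegative, and $\widehat F=(\widehat M-1)\widehat v$ on $(0,b)$. Fatou's lemma gives $\widehat F(b)\le0$, so $F=0$ almost everywhere. Hence $(\widehat M-1)\widehat v=0$ on $(0,b)$. For small $x>0$ we have $\widehat M(x)>1$, so $\widehat v(x)=0$ and $v=0$. ∎

**Lemma 3 (mixing).** *If $P$ is a probability density, $R\in L^1(\mathbb R)$ and $\int R=1$, then $\|P^n-P^n*R\|_1\to0$.*

*Proof.* Let $T_hF=F(\cdot-h)$ and $d_n(h)=\|P^n-T_hP^n\|_1\le2$. The norm in question is at most $\int|R(h)|\,d_n(h)\,dh$. So it suffices to show that $d_n(h)\to0$ for each $h$. Since $d_n(jh)\le jd_n(h)$ for integers $j\ge1$, we may take $|h|$ small.

By continuity of translation in $L^1$, the function $Q=\min(P,T_{-h}P)$ then has integral $\theta>0$. Put $A=(I+T_h)/2$. Both $Q$ and $T_hQ$ are at most $P$, so $P=AQ+Q'$ with $Q'\ge0$ and $\int Q'=1-\theta$.

The norm of the operator $(I-T_h)A^j$ on $L^1$ is at most

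$$b_j=2^{-j}\sum_i\left|\binom ji-\binom j{i-1}\right|=2^{1-j}\binom j{\lfloor j/2\rfloor},$$

which tends to $0$. Expanding $(AQ+Q')^n$ gives

$$d_n(h)\le\sum_{j=0}^n\binom nj\theta^j(1-\theta)^{n-j}\,b_j .$$

The weights sum to $1$, and each fixed weight tends to $0$ as $n\to\infty$. Hence $d_n(h)\to0$. ∎

## 3. Proof of Theorem 1

Let $\varphi$ be a front. Since $\widehat N(0)>1$, lower semicontinuity gives $\lambda>0$.

### Step 1. $\widehat\varphi$ is finite on $(0,\lambda)$, and $\lambda$ is a finite zero of $\chi$

For $\eta>0$ put

$$\ell_\eta(\tau)=\inf_{0<\xi\le\eta}\frac{g(\xi,\tau)}{\xi},\qquad N_\eta=K_{\ell_\eta}.$$

Then $N_\eta\uparrow N$ as $\eta\downarrow0$. Choose $t_\eta$ with $\varphi\le\eta$ on $(-\infty,t_\eta]$. Equation (1) gives $\varphi\ge N_\eta*(\varphi\mathbf 1_{(-\infty,t_\eta]})$.

Suppose that a weight $w>0$ satisfies $\int w\varphi<\infty$ and $\int N_\eta(s)w(t+s)\,ds\ge\kappa w(t)$ for all $t$. Integrating the lower bound for $\varphi$ against $w$ gives $\int w\varphi\ge\kappa\int_{-\infty}^{t_\eta}w\varphi$, that is,

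$$(\kappa-1)\int_{-\infty}^{t_\eta}w\varphi\le\int_{t_\eta}^{\infty}w\varphi. \tag{3}$$

Let $\gamma=\sup\{x\in\mathbb R:\int_{-\infty}^0e^{-xt}\varphi\,dt<\infty\}$. Since $\varphi$ is bounded, $\gamma\ge0$. Suppose that $\gamma<\lambda$. Then $\widehat N(\gamma)>1$, so monotone convergence gives $\eta>0$ and $\kappa>1$ with

$$\int N_\eta(s)e^{-\gamma s-\eta|s|}\,ds\ge\kappa .$$

The weights $w_n(t)=e^{-\gamma t}\min(e^{-\eta t},ne^{\eta t})$ satisfy

$$\int w_n\varphi<\infty,\qquad w_n(t+s)\ge e^{-\gamma s-\eta|s|}w_n(t).$$

So (3) applies to them. Letting $n\to\infty$, we obtain

$$(\kappa-1)\int_{-\infty}^{t_\eta}e^{-(\gamma+\eta)t}\varphi\,dt\le\int_{t_\eta}^\infty e^{-(\gamma+\eta)t}\varphi\,dt<\infty .$$

This contradicts the definition of $\gamma$. Hence $\widehat\varphi$ is finite on $(0,\lambda)$.

Now suppose that $\lambda=\infty$. Then $\int_{-\infty}^0N>0$, since otherwise $\widehat N(x)\to0$ as $x\to\infty$. So $\int_{-\infty}^0N_\eta>0$ for some $\eta$, and therefore $\widehat{N_\eta}(x)\ge2$ for all large $x$. Taking $w=e^{-x(t-t_\eta)}$ and $\kappa=2$ in (3) gives

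$$\int_{-\infty}^{t_\eta}\varphi\le\frac{\|\varphi\|_\infty}{x}\longrightarrow0\qquad(x\to\infty).$$

This is impossible for a front, so $\lambda<\infty$.

Lower semicontinuity gives $\widehat N(\lambda)\le1$. Thus $\widehat N$ is continuous on $[0,\lambda]$. It exceeds $1$ on $[0,\lambda)$, so $\widehat N(\lambda)=1$, and $\lambda$ is the least positive zero of $\chi$.

### Step 2. $\varphi=O(e^{xt})$ for $0<x<\lambda$

The function $\widehat M$ is finite on $[0,\lambda]$, because either $M=N$, or (B) holds and $\lambda\le m$. Let $S(s)=\max(M(s)-ne^{xs},0)$. By dominated convergence, we can fix $n$ so that $\widehat S(0)<1$ and $\widehat S(x)<1$. Then

$$\varphi\le M*\varphi\le S*\varphi+n\,\widehat\varphi(x)\,e^{xt}.$$

Since $\varphi$ is bounded, Lemma 1 with exponents $0$ and $x$ gives the claim.

### Step 3. The expansion

We show that there is a polynomial $p$ of degree at most $k$ such that

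$$e^{-\lambda t}\varphi(t)=p(t)+O(e^{\delta t})\qquad\text{for every sufficiently small }\delta>0. \tag{4}$$

*Linearisation.* We have $\lambda<\gamma_K$. In case (A) this follows from $\lambda\le\gamma_K$ and $\chi(\lambda-)=0$. In case (B) it follows from $\lambda\le m<m'\le\gamma_K$.

Let $D=N*\varphi-\varphi$, a bounded function. Both $g(\xi,\tau)$ and $\ell(\tau)\xi$ lie in $[0,L(\tau)\xi]$. Using this for $\xi\ge\sigma$ and (H) for $\xi<\sigma$, we get

$$|D|\le H*\varphi^{1+\alpha},\qquad H:=K_C+\sigma^{-\alpha}M, \tag{5}$$

where $\varphi^{1+\alpha}$ is the ordinary power. Fix $\varepsilon\in(0,\alpha\lambda)$ so small that $\widehat H(\lambda+\varepsilon)<\infty$. Step 2 gives $\varphi^{1+\alpha}=O(e^{(\lambda+\varepsilon)t})$, and hence $D=O(e^{(\lambda+\varepsilon)t})$.

Put $u=e^{-\lambda t}\varphi$, $P=e^{-\lambda t}N$ and $f=e^{-\lambda t}D$. Then $P$ is a probability density with $\int e^{\varepsilon|s|}P(s)\,ds<\infty$, and

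$$P*u-u=f=O(e^{-\varepsilon|t|}),\qquad u=O(e^{-\delta t})\quad(0<\delta<\varepsilon).$$

We have $\chi'(\lambda)=\int sP$ and $\chi''(\lambda)=-\int s^2P<0$. So the multiplicity $k+1$ of $\lambda$ is $1$ or $2$. In both cases $\int s^{k+1}P\ne0$, and $P*p=p$ for all polynomials $p$ of degree at most $k$.

*The expansion holds for an average of $u$.* Let $E(t)=(-t)^k\mathbf 1_{t<0}$ and $R=P*E-E$. Since $\int(s-t)^kP(s)\,ds=(-t)^k$,

$$R(t)=\int_t^\infty(s-t)^kP(s)\,ds\quad(t\ge0),\qquad R(t)=-\int_{-\infty}^t(s-t)^kP(s)\,ds\quad(t<0).$$

Hence $R=O(e^{-\varepsilon|t|})$, and Fubini's theorem gives

$$\beta:=\int R=\frac1{k+1}\int s^{k+1}P(s)\,ds\ne0.$$

Divide $E$ and $R$ by $\beta$, so that $\int R=1$. For $0<\delta<\varepsilon$,

$$R*u=E*(P*u-u)=\frac1\beta\int_t^\infty(s-t)^kf(s)\,ds=q(t)+O(e^{\delta t}),$$

where $q(t)=\beta^{-1}\int_{\mathbb R}(s-t)^kf(s)\,ds$ is a polynomial of degree at most $k$. The first equality is Fubini's theorem, which applies because $u=O(e^{-\delta t})$. The last holds because $f=O(e^{\delta t})$.

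*Removing the average.* On polynomials of degree at most $1$, convolution with $R$ acts as translation by $\int sR$. So $q=R*p$ for a polynomial $p$ of degree at most $k$. For $0<\delta<\varepsilon$, the function $\rho=u-p$ satisfies

$$P*\rho-\rho=f=O(e^{\delta t}),\qquad R*\rho=O(e^{\delta t}),\qquad \rho=O(e^{-\delta t}+e^{\delta t}).$$

By Lemma 3, fix $n$ such that $S=P^n-P^n*R$ has $\|S\|_1<1$. Then

$$S*\rho=\rho+\sum_{j=0}^{n-1}P^j*f-P^n*(R*\rho)=\rho+O(e^{\delta t}).$$

Therefore $|\rho|\le|S|*|\rho|+O(e^{\delta t})$. The function $\widehat{|S|}$ is finite, hence continuous, on $(-\varepsilon,\varepsilon)$. So $\widehat{|S|}(\pm\delta)<1$ for all small $\delta$. Lemma 1 with exponents $-\delta$ and $\delta$ gives $\rho=O(e^{\delta t})$, which is (4).

### Step 4. Uniqueness

Let $c(\varphi)$ be the coefficient of $(-t)^k$ in $p$. The zero solution also satisfies (4), with $c(0)=0$.

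**Claim.** *Let each of $\varphi_1,\varphi_2$ be a front or zero. If $c(\varphi_1)=c(\varphi_2)$, then $\varphi_1=\varphi_2$.*

The function $v=|\varphi_1-\varphi_2|$ is bounded, and (L) gives $v\le M*v$.

*Case (A).* By (4), $v=O(e^{(\lambda+\delta)t})$ if $k=0$, and $v=O(e^{\lambda t})$ if $k=1$. So for $x<\lambda$ close to $\lambda$,

$$\widehat v(x)\le\mathrm{const}\cdot(\lambda-x)^{-k},\qquad |\widehat M(x)-1|=|\chi(x)|\le\mathrm{const}\cdot(\lambda-x)^{k+1}.$$

The product tends to $0$, and Lemma 2 with $b=\lambda$ gives $v=0$.

*Case (B).* Since $\widehat N(m')<1=\widehat N(\lambda)$, convexity gives $k=0$ and $\widehat N<1$ on $(\lambda,m']$. By (4), $v=O(e^{xt})$ for some $x\in(\lambda,m')$.

We have $L_\eta\le L$ and $L_\eta\to\ell$. By dominated convergence, we can fix $\eta$ so that $S=K_{L_\eta}$ satisfies $\widehat S(x)<1$ and $\widehat S(m')<1$. Choose $t_0$ with $\varphi_1,\varphi_2\le\eta$ on $(-\infty,t_0]$. Since $v\mathbf 1_{(t_0,\infty)}=O(e^{m't})$,

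$$v\le S*v+M*(v\mathbf 1_{(t_0,\infty)})=S*v+O(e^{m't}).$$

Lemma 1 gives $v=O(e^{m't})$, so $\widehat v$ is finite and continuous on $(0,m')$. As $x\uparrow m$, the product $(\widehat M(x)-1)\widehat v(x)$ tends to $(\widehat M(m)-1)\widehat v(m)\le0$. Lemma 2 with $b=m$ gives $v=0$. This proves the claim.

Taking $\varphi_2=0$ shows that $c(\varphi)\ne0$ for every front. Since $\varphi\ge0$, letting $t\to-\infty$ in (4) gives $c(\varphi)>0$. Moreover, $c(\varphi(\cdot+h))=e^{\lambda h}c(\varphi)$. So every front has a translate with $c=1$, and by the claim all these translates coincide.

For this translate, $p(t)=(a-t)^k$ for some $a$. Fix a small $\delta>0$ and put $r=e^{-\delta t}(e^{-\lambda t}\varphi-p)$. Use (4) with exponent $2\delta$ for $t\le0$, and with exponent $\delta/2$ for $t\ge0$. This gives $r=O(e^{-\delta|t|/2})$, which is (2). Theorem 1 is proved. ∎

## 4. Complement: the borderline case

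If $\chi(\gamma_K-)=0$, the zero $\lambda$ may be the endpoint of the domain of $\chi$. This case is excluded in [1]. It is treated in [8] for monotone fronts of a Fisher–KPP equation with quadratic nonlinearity, under conditions on the kernel. Lemmas 2 and 3 give uniqueness here without any asymptotic expansion.

**Theorem 2.** *Assume (L), (H) and $L=\ell$. Let $\varphi_1,\varphi_2$ be fronts. Then $\lambda<\infty$. If $\widehat{K_C}(\lambda)<\infty$, then $\varphi_2$ is a translate of $\varphi_1$.*

*Proof.* Steps 1 and 2 and inequality (5) did not use the condition $\chi(\gamma_K-)\ne0$. In particular, $\lambda<\infty$ and $\widehat N(\lambda)=1$. The functions $D_i=N*\varphi_i-\varphi_i$ are nonnegative, and

$$\widehat{D_i}=(\widehat N-1)\,\widehat{\varphi_i}>0\quad\text{on }(0,\lambda).$$

By (5) and Step 2, $\widehat{D_i}(\lambda)<\infty$. Translate the fronts so that $\widehat{D_1}(\lambda)=\widehat{D_2}(\lambda)=1$. Since convolution is commutative,

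$$W:=\varphi_1*D_2=\varphi_2*D_1 .$$

Write $\|F\|_{(x)}=\widehat{|F|}(x)$, and put

$$S_n=N^n-N^n*D_2,\qquad F_n=\sum_{j=0}^{n-1}N^j*D_1.$$

Then $N^n*\varphi_1=\varphi_1+F_n$, so

$$\varphi_1-W=S_n*\varphi_1-F_n+F_n*D_2 .$$

Fix $n$ and let $x\uparrow\lambda$. The norms $\|\cdot\|_{(x)}$ of the last two terms stay bounded. Also $\widehat N(x)-1\to0$ and $(\widehat N(x)-1)\widehat{\varphi_1}(x)\to1$. Hence

$$\limsup_{x\uparrow\lambda}\,(\widehat N(x)-1)\,\|\varphi_1-W\|_{(x)}\le\|S_n\|_{(\lambda)} .$$

By Lemma 3 with $P=e^{-\lambda t}N$ and $R=e^{-\lambda t}D_2$, the right side tends to $0$ as $n\to\infty$. The same argument applies to $\varphi_2-W$. So $v=|\varphi_1-\varphi_2|$ satisfies $(\widehat N(x)-1)\widehat v(x)\to0$ as $x\uparrow\lambda$. Lemma 2 gives $v=0$. ∎

When $X$ is finite, $K_C\le\mathrm{const}\cdot N$, so $\widehat{K_C}(\lambda)<\infty$ holds automatically. This covers the equations of [1, Sections 6.1 and 6.2], where $X$ has two points. A nonzero minimal speed therefore need not be excluded in Theorems 5 and 6 of [1].
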